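\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{hardy}{Hardy--Poincar\'e Inequality}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hc}{\hat{c}}
\newcommand{\dV}{\,\mathrm{d}V_g}
\newcommand{\dA}{\,\mathrm{d}A_g}

\begin{document}

\title[Scalar Curvature Rigidity and Almost Parallel Spinors]{Scalar Curvature Rigidity and Almost Parallel Spinors on Perturbations of Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Appleton showed that a metric of non-negative scalar curvature on $\R^n$ is flat if its difference from the Euclidean metric is uniformly small and lies in $L^p$ for some $p<\frac{n}{n-2}$. We give a short proof, in which one linear boundary value problem on a ball takes the place of the Ricci DeTurck flow. The same proof covers the borderline exponent $p=\frac{n}{n-2}$ for $n\geq3$.
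\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The purpose of this note is to give a short proof of the following result.

\begin{thm}
\label{rigidity}
For each $n\geq2$ there is an $\epsilon(n)>0$ with the following property. Let $g$ be a smooth metric on $\R^n$ such that
\begin{enumerate}
\item $R_g\geq0$,
\item $\norm{g-g_{eucl}}_{L^\infty(\R^n)}<\epsilon$,
\item $g-g_{eucl}\in L^p(\R^n)$ for some finite $p$ with $1\leq p\leq\frac{n}{n-2}$.
\end{enumerate}
Then $(\R^n,g)$ is isometric to Euclidean space.
\end{thm}

When $n=2$, every finite $p\geq1$ is allowed. For $p<\frac{n}{n-2}$ this is the main theorem of Appleton \cite[Theorem 1.1]{App}. The borderline case, which was left open there, needs no additional argument here. Larger exponents are not possible (see remark \ref{sharp}).

Theorem \ref{rigidity} is a relative of the rigidity case of the positive mass theorem of Schoen and Yau \cite{SY} and Witten \cite{Wit81}. The difficulty is that nothing is assumed about the derivatives of $g$. The mass need not be defined, and Witten's construction of an asymptotically constant harmonic spinor does not apply.

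Appleton overcomes this by smoothing $g$ with the long time Ricci DeTurck flow of Koch and Lamm \cite{KL}. He proves regularity at the initial time, $L^p$ bounds and decay rates for the flow, and compares the decay with a heat kernel bound coming from Perelman's Harnack inequality. Kr\"oncke and Petersen \cite{KP} extended the flow approach to ALE spaces. More recently, Gromov's conjecture \cite[Section 3.11]{Gro}, in which (2) and (3) are replaced by the pointwise decay $|g-g_{eucl}|=o(|x|^{2-n})$, has been proven. You and Zhang \cite{YZ} and Mazurowski and Yao \cite{MY1}, \cite{MY2} treat $n=3$ with harmonic functions. Chu, Lee and Wan \cite{CLW} treat $n\geq4$ by flow smoothing followed by conformal deformation (or by spinors, in the first version of their paper). Burkhardt-Guim \cite{BG} also uses the flow to prove a positive mass theorem for continuous perturbations of $g_{eucl}$.

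We will not smooth the metric, and the flow estimates of \cite{App} are neither used nor reproved. Instead we work with spinors on $g$ itself and prove the following local estimate, whose right hand side contains no derivative of $g$. The spinor bundle $S$ and its connection $\nabla$ are described in section \ref{section-spinors}.

\begin{thm}
\label{local}
There are constants $\epsilon(n)>0$ and $C(n)>0$ with the following property. Let $g$ be a smooth metric on the closed ball $\overline{B}_L\subset\R^n$ with $R_g\geq0$ and $|g-g_{eucl}|\leq\epsilon$. Then there is a smooth section $\varphi$ of $S$ over $\overline{B}_{L/2}$ such that $|\varphi|$ has mean value $1$ on $B_{L/2}$ and
\begin{equation}
\label{local-estimate}
\int_{B_{L/2}}|\nabla\varphi|^2\leq\frac{C}{L^2}\int_{B_L}|g-g_{eucl}|.
\end{equation}
\end{thm}

We obtain $\varphi$ from the kernel of a Dirac operator with a potential that blows up at $\partial B_L$. Such operators go back to Callias \cite{Cal} and Witten \cite{Wit82}. Their use with local boundary conditions in scalar curvature geometry was developed by Cecchini and Zeidler \cite{CZ}; for the boundary condition see also Lott \cite{Lott} and Brendle \cite{Bre}. The closest precedent for our method is the proof of Gromov's cube inequality by Wang, Xie and Yu \cite[Section 2]{WXY}. The form of the operator, the fact that its index is one, and the idea of letting the potential dominate the boundary curvature all appear there, and lemmas \ref{existence} and \ref{boundary} are versions of their arguments for a ball. What we add is a choice of potential for which all Euclidean terms cancel, and the resulting $L^1$ estimate (\ref{local-estimate}).

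The paper is arranged as follows. We first list the textbook facts we rely on. Then we prove theorem \ref{local} by integrating the Lichnerowicz formula. Finally, we let $L\to\infty$ to obtain a parallel spinor, and conclude by volume comparison as in the positive mass theorem. The exponent $\frac{n}{n-2}$ enters through the Sobolev embedding $H^1\subset L^{2p}$.

\section{Notation}
We write $h=g-g_{eucl}$ and always assume $|h|\leq\epsilon\leq\frac12$. The balls $B_r$ are Euclidean and centered at the origin, $\omega_n$ is the volume of $B_1$, and $\partial$ is the Euclidean gradient. Integrals and mean values are Euclidean unless $\mathrm{d}V_g$ or $\mathrm{d}A_g$ is displayed. Norms of spinors and of their covariant derivatives are taken with respect to $g$. By $\nu$ we denote the outward $g$-unit normal of the spheres $\partial B_r$.

The letter $C$, and the constants implicit in $O(\cdot)$, depend on $n$ only. In particular they do not depend on $\epsilon$. We use the global $g$-orthonormal frame $e_i=\sum_j(g^{-1/2})_{ij}\partial_j$. Pointwise we have
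\begin{equation}
\label{close}
e_i=\partial_i+O(|h|),\qquad g^{ij}=\delta^{ij}+O(|h|),\qquad \nu=\frac{x}{|x|}+O(|h|),
\end{equation}
and $\mathrm{d}V_g$, $\mathrm{d}A_g$ agree with their Euclidean counterparts up to factors $1+O(|h|)$.

\section{Preliminaries}

\subsection{Spinors}
\label{section-spinors}
Let $S=S^{ev}\oplus S^{odd}$ be the bundle of real differential forms of all degrees, with the inner product induced by $g$. We identify vectors and covectors using $g$, and set
\[
c(v)=v\wedge{}-\iota_v,\qquad \hc(v)=v\wedge{}+\iota_v,\qquad c_i=c(e_i),\qquad \hc_i=\hc(e_i).
\]
The $c_i$ are skew, the $\hc_i$ are symmetric, all of them reverse parity, and
\[
c_ic_j+c_jc_i=-2\delta_{ij},\qquad \hc_i\hc_j+\hc_j\hc_i=2\delta_{ij},\qquad c_i\hc_j+\hc_jc_i=0.
\]
The frame $(e_i)$ trivializes $S$, and in this trivialization $c_i$ and $\hc_i$ are constant matrices. We equip $S$ with the \emph{spin} connection
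\[
\nabla_X\psi=X(\psi)+\frac14\sum_{i,j}g(\nabla^g_Xe_i,e_j)\,c_ic_j\psi,
\]
which should not be confused with the Levi-Civita connection $\nabla^g$ on forms. It makes $S$ a direct sum of spinor bundles with Clifford multiplication $c$. It preserves parity, and each $\hc_i$ is parallel because it commutes with the products $c_jc_k$. Since $\nabla$ is metric, we have Kato's inequality $\big|\partial|\psi|\big|\leq C|\nabla\psi|$ almost everywhere.

The Dirac operator $D=\sum_ic_i\nabla_{e_i}$ satisfies the Lichnerowicz formula \cite[Theorem II.8.8]{LM}
\begin{equation}
\label{lichnerowicz}
D^2=\nabla^*\nabla+\tfrac14R_g.
\end{equation}
We also recall that $Ric_g=0$ on any connected open set which carries a non-zero parallel spinor \cite[Section 3.2]{Fri}.

\subsection{Hodge theory on a ball}
Since $d+d^*=\sum_ic_i\nabla^g_{e_i}$, the operators $D$ and $d+d^*$ differ by a smooth bundle map. Our only existence result is the Hodge theorem with absolute boundary conditions \cite[Chapter 5, Section 9]{Tay}. For a ball, whose cohomology is spanned by the constants, it reads as follows.

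\begin{thm}
\label{hodge}
For any smooth metric on $\overline{B}_s$ and any integer $k\geq0$, the map
\[
d+d^*:\{\psi\in H^{k+1}(B_s,S^{ev}):\iota_\nu\psi=0\text{ on }\partial B_s\}\longrightarrow H^k(B_s,S^{odd})
\]
is onto, and its kernel consists of the constant functions.
\end{thm}

\subsection{Sobolev inequality and volume comparison}
Let $p$ be finite with $1\leq p\leq\frac{n}{n-2}$. The Sobolev--Poincar\'e inequality, scaled to $B_r$, says that every $w\in H^1(B_r)$ of mean zero satisfies
\begin{equation}
\label{sobolev}
\norm{w}_{L^{2p}(B_r)}^2\leq C(n,p)\,r^{\frac np+2-n}\int_{B_r}|\partial w|^2.
\end{equation}
We also use the rigidity case of the Bishop--Gromov theorem \cite[Chapter 7]{Pet}: a complete $n$-manifold with $Ric\geq0$ whose geodesic balls about a point satisfy $\lim_{r\to\infty}\mathrm{Vol}\,B_g(r)/(\omega_nr^n)\geq1$ is isometric to Euclidean space.

\section{Almost parallel spinors}
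This section contains the proof of theorem \ref{local}. Replacing the matrix $g(x)$ by $g(Lx)$ and $\varphi(x)$ by $\varphi(Lx)$ preserves the hypotheses and multiplies both sides of (\ref{local-estimate}) by $L^{2-n}$. We therefore take $L=1$. On $B_1$ we define
\[
\rho=1-|x|^2,\qquad \Phi=\frac{2}{\rho}\sum_jx_j\hc_j.
\]
For the Euclidean metric we have $D\rho=d\rho=-\Phi\rho$, so the function $\psi=\rho$ solves $(D+\Phi)\psi=0$. We will solve the same equation for $g$ and show that $\psi/\rho$ is almost parallel.

\subsection{A boundary value problem}

\begin{lem}
\label{existence}
For every $s\in(0,1)$ there is a smooth section $\psi\not\equiv0$ of $S$ over $\overline{B}_s$ with
\begin{equation}
\label{bvp}
(D+\Phi)\psi=0\quad\text{on }B_s,\qquad \iota_\nu\psi=0\quad\text{on }\partial B_s.
\end{equation}
\end{lem}

\begin{proof}
The operator of theorem \ref{hodge} with $k=0$ is Fredholm of index $1$. On $\overline{B}_s$ it differs from $D+\Phi$ by a smooth bundle map $S^{ev}\to S^{odd}$, which is compact as an operator $H^1\to L^2$. Hence $D+\Phi$ has index $1$ on the same spaces, and so its kernel contains some $\psi\not\equiv0$. If $\psi\in H^k$, then $(d+d^*)\psi\in H^k$, and theorem \ref{hodge} gives $\psi\in H^{k+1}$. Thus $\psi$ is smooth.
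\end{proof}

The derivatives of $g$ enter the next proof, but they only affect how close to $1$ we have to take $s$.

\begin{lem}
\label{boundary}
There is an $s_0\in[\frac12,1)$, depending on $g$ and $\epsilon$, such that for $s_0\leq s<1$ every smooth solution of (\ref{bvp}) satisfies
\[
\ip{\nabla_\nu\psi}{\psi}\leq\frac{-2s+C\epsilon}{\rho}\,|\psi|^2\qquad\text{on }\partial B_s.
\]
\end{lem}

\begin{proof}
Let $t_1,\dots,t_{n-1}$ be a local $g$-orthonormal frame of $\partial B_s$ and put
\[
A=\nabla_\nu+c(\nu)D=\sum_ac(\nu)c(t_a)\nabla_{t_a},\qquad T=\hc(\nu)c(\nu).
\]
By the equation, $\nabla_\nu\psi=A\psi+c(\nu)\Phi\psi$. By the boundary condition, $c(\nu)\psi=\hc(\nu)\psi$, or equivalently $T\psi=\psi$, on $\partial B_s$.

The map $T$ is symmetric and anticommutes with each $c(\nu)c(t_a)$. So $AT+TA=\sum_ac(\nu)c(t_a)(\nabla_{t_a}T)$ has order zero. As $T$ is smooth on the compact annulus $\frac12\leq|x|\leq1$, the norm of $AT+TA$ is at most some $K=K(g)$ which is independent of $s\in[\frac12,1)$. Since $A$ only differentiates along $\partial B_s$, we get
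\[
2\ip{A\psi}{\psi}=\ip{(AT+TA)\psi}{\psi}\leq K|\psi|^2.
\]
For the other term, the Clifford relations and (\ref{close}) give
\[
\ip{c(\nu)\Phi\psi}{\psi}=-\ip{\Phi\psi}{\hc(\nu)\psi}
=-\frac2\rho\sum_jx_j\,g(e_j,\nu)\,|\psi|^2\leq\frac{-2s+C\epsilon}{\rho}\,|\psi|^2.
\]
It remains to choose $s_0$ with $K(1-s_0^2)\leq\epsilon$, so that $K\leq\epsilon/\rho$ on $\partial B_s$.
\end{proof}

\subsection{The energy estimate}

\begin{lem}
\label{energy}
Let $s_0\leq s<1$, let $\psi=\rho\varphi$ be a smooth solution of (\ref{bvp}), and put $E=\int_{B_s}\rho^2|\nabla\varphi|^2$. Then
\[
E\leq C\int_{B_s}|h||\varphi|^2+C\epsilon\int_{\partial B_s}\rho|\varphi|^2+C\epsilon E.
\]
\end{lem}

\begin{proof}
We bound $\int_{B_s}|\nabla\psi|^2\dV$ from above and from below. Since the $\hc_j$ are parallel and anticommute with the $c_i$, we have $(D+\Phi)^2=D^2+W$, where
\[
W=\Phi^2+(D\Phi+\Phi D)=\frac{4|x|^2}{\rho^2}+\frac2\rho\sum_jc(dx_j)\hc_j-\frac1\rho\,c(d\rho)\Phi.
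\]
The operator norms of $c(\xi)$, $\hc_j$ and $\Phi$ are $|\xi|_g$, $1$ and $2|x|/\rho$. By (\ref{close}), the last two terms of $W$ therefore have norm at most $(1+C|h|)\,2n/\rho$ and $(1+C|h|)\,4|x|^2/\rho^2$ respectively. Hence
\[
\ip{W\psi}{\psi}\geq-\Big(\frac{2n}{\rho}+\frac{C|h|}{\rho^2}\Big)|\psi|^2=-(2n\rho+C|h|)\,|\varphi|^2.
\]
Now pair the equation $(D+\Phi)^2\psi=0$ with $\psi$ and integrate by parts. Using (\ref{lichnerowicz}), $R_g\geq0$ and lemma \ref{boundary}, and writing $f=\rho|\varphi|^2$, we obtain
\begin{equation}
\label{upper}
\begin{split}
\int_{B_s}|\nabla\psi|^2\dV&\leq-\int_{B_s}\ip{W\psi}{\psi}\dV+\int_{\partial B_s}\ip{\nabla_\nu\psi}{\psi}\dA\\
&\leq2n\int_{B_s}f-2s\int_{\partial B_s}f+C\int_{B_s}|h||\varphi|^2+C\epsilon\int_{\partial B_s}f.
\end{split}
\end{equation}

For the lower bound, the product rule gives
\[
|\nabla\psi|^2=\rho^2|\nabla\varphi|^2+g(d\rho,df),\qquad |\partial f|\leq C\big(|\varphi|^2+\rho^2|\nabla\varphi|^2\big).
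\]
Using (\ref{close}) and $\partial\rho=-2x$, and then the Euclidean divergence theorem, we find
\begin{equation}
\label{lower}
\begin{split}
\int_{B_s}|\nabla\psi|^2\dV&\geq E-2\int_{B_s}x\cdot\partial f-C\int_{B_s}|h|\big(|\varphi|^2+\rho^2|\nabla\varphi|^2\big)\\
&\geq E+2n\int_{B_s}f-2s\int_{\partial B_s}f-C\int_{B_s}|h||\varphi|^2-C\epsilon E.
\end{split}
\end{equation}
The terms $2n\int_{B_s}f-2s\int_{\partial B_s}f$ in (\ref{upper}) and (\ref{lower}) cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{local}]
If $h\equiv0$ we take $\varphi=1$. Otherwise we choose $s\in[s_0,1)$ with $1-s^2\leq\int_{B_1}|h|$ and let $\psi=\rho\varphi$ be given by lemma \ref{existence}. Write $|\varphi|=m+w$, where $m$ is the mean value of $|\varphi|$ on $B_{1/2}$. The Hardy--Poincar\'e inequality (see appendix) and Kato's inequality give
\begin{equation}
\label{oscillation}
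\int_{B_s}w^2+\int_{\partial B_s}\rho w^2\leq CE.
\end{equation}
Inserting $|\varphi|^2\leq2m^2+2w^2$ into lemma \ref{energy}, and using $|h|\leq\epsilon$ and (\ref{oscillation}) for the terms containing $w$, we get
\[
E\leq Cm^2\Big(\int_{B_1}|h|+1-s^2\Big)+C\epsilon E.
\]
We now fix $\epsilon=\epsilon(n)$ so that $C\epsilon\leq\frac12$ in this inequality. Then $E\leq Cm^2\int_{B_1}|h|$. If $m$ were zero, then $E=0$, so $w\equiv0$ by (\ref{oscillation}), contradicting $\varphi\not\equiv0$. We may therefore normalize $m=1$. Since $\rho\geq\frac34$ on $B_{1/2}$, this proves (\ref{local-estimate}).
\end{proof}

\section{Scalar curvature rigidity}
From now on $\epsilon$ is the constant of theorem \ref{local} and $g$ is as in theorem \ref{rigidity}. As $h$ is bounded, we may increase $p$ and assume $p>1$. For $0<r<L$, H\"older's inequality gives
\[
\int_{B_L}|h|\leq\int_{B_r}|h|+(\omega_nL^n)^{1-\frac1p}\norm{h}_{L^p(\R^n\setminus B_r)}.
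\]
Letting first $L\to\infty$ and then $r\to\infty$, we see that
\begin{equation}
\label{theta}
\theta(L):=L^{\frac np-n}\int_{B_L}|h|\longrightarrow0\qquad\text{as }L\to\infty.
\end{equation}

\subsection{Vanishing of the Ricci curvature}

\begin{lem}
\label{ricci}
The metric $g$ is Ricci flat.
\end{lem}

\begin{proof}
For $L\geq1$ let $\varphi_L$ be the spinor on $B_{L/2}$ given by theorem \ref{local}. Since $\frac np+2-n\geq0$, the estimate (\ref{local-estimate}) yields
\[
\int_{B_{L/2}}|\nabla\varphi_L|^2\leq L^{\frac np+2-n}\int_{B_{L/2}}|\nabla\varphi_L|^2\leq C\theta(L).
\]
Applying (\ref{sobolev}) and Kato's inequality to $|\varphi_L|-1$, we also get
\[
\big\lVert|\varphi_L|-1\big\rVert^2_{L^{2p}(B_{L/2})}\leq C(n,p)\,\theta(L).
\]
So on any fixed ball $B_r$ we have $\nabla\varphi_L\to0$ and $|\varphi_L|\to1$ in $L^2$. The coefficients of $\nabla$ are bounded on $B_r$, hence $\varphi_L$ is bounded in $H^1(B_r)$ as $L\to\infty$. By Rellich's theorem a subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a spinor $\varphi$ with $|\varphi|=1$ and $\nabla\varphi=0$. The last equation expresses $\partial\varphi$ in terms of $\varphi$ with smooth coefficients, so $\varphi$ is smooth. Therefore $Ric_g=0$ on $B_r$, and $r$ was arbitrary.
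\end{proof}

\subsection{Proof of scalar curvature rigidity}

\begin{proof}[Proof of theorem \ref{rigidity}]
The metric $g$ is complete by (2) and Ricci flat by lemma \ref{ricci}. It remains to bound the volume of large geodesic balls $B_g(r)$ about the origin from below. For $x\in B_1$, measuring the length of a straight segment gives
\[
d_g(0,Lx)\leq L\big(1+\ell_L(x)\big),\qquad\text{where }\ell_L(x)=\int_0^1|h(tLx)|\,\mathrm{d}t.
\]
The mean value of $|h|$ on $B_r$ is at most $\epsilon$, and by (\ref{theta}) it tends to zero as $r\to\infty$. Hence $\int_{B_1}\ell_L\to0$ by Fubini's theorem and dominated convergence in $t$. For fixed $\delta>0$ the set
\[
\{Lx:x\in B_1,\ \ell_L(x)<\delta\}\subset B_g\big((1+\delta)L\big)
\]
therefore has Euclidean volume $(1-o(1))\,\omega_nL^n$. Its $g$-volume differs from this by at most $C\int_{B_L}|h|=o(L^n)$. Thus
\[
\lim_{r\to\infty}\frac{\mathrm{Vol}_g\,B_g(r)}{\omega_nr^n}\geq(1+\delta)^{-n}
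\]
for every $\delta>0$, and the Bishop--Gromov theorem shows that $(\R^n,g)$ is isometric to Euclidean space.
\end{proof}

\begin{remark}
\label{sharp}
Let $n\geq3$. Condition (3) was only used through (\ref{theta}), so it can be replaced by $\int_{B_L}|h|=o(L^2)$. This cannot be relaxed to $O(L^2)$, as the usual smoothed Schwarzschild metrics show. For small $\mu>0$ the metric
\[
\Big(1+\mu\,(1+|x|^2)^{\frac{2-n}{2}}\Big)^{\frac{4}{n-2}}g_{eucl}
\]
satisfies (2) and has positive scalar curvature, while $|h|=O(|x|^{2-n})$ lies in $L^p$ for every $p>\frac{n}{n-2}$.
\end{remark}

\section*{Appendix}
The following inequality is of a well known type (see \cite{BS}). We include a proof, since we need the boundary term and a constant independent of $s$.

\begin{hardy}
Let $\rho=1-|x|^2$ and $\frac12\leq s<1$. If $w$ is Lipschitz on $\overline{B}_s$ and has mean zero on $B_{1/2}$, then
\[
\int_{B_s}w^2+\int_{\partial B_s}\rho w^2\leq C(n)\int_{B_s}\rho^2|\partial w|^2.
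\]
\end{hardy}

\begin{proof}
We have
\[
\operatorname{div}(\rho w^2x)=\big((n+2)\rho-2\big)w^2+2\rho w\,x\cdot\partial w\leq\big((n+2)\rho-1\big)w^2+\rho^2|\partial w|^2.
\]
The set on which $(n+2)\rho>\frac12$ meets $B_s$ in a ball $B_r$ with $\frac12\leq r\leq s$. Integrating over $B_s$ gives
\[
s\int_{\partial B_s}\rho w^2+\frac12\int_{B_s}w^2\leq(n+2)\int_{B_r}w^2+\int_{B_s}\rho^2|\partial w|^2.
\]
Since $w$ has mean zero on $B_{1/2}\subset B_r\subset B_1$, the ordinary Poincar\'e inequality gives $\int_{B_r}w^2\leq C\int_{B_r}|\partial w|^2$. As $\rho>\frac{1}{2n+4}$ on $B_r$, this is at most $C\int_{B_s}\rho^2|\partial w|^2$.
\end{proof}

\begin{thebibliography}{WXY21}

\bibitem[App18]{App}
A. Appleton, \emph{Scalar curvature rigidity and Ricci DeTurck flow on perturbations of Euclidean space}, Calc. Var. Partial Differential Equations 57 (2018), arXiv:1611.01902.

\bibitem[BS88]{BS}
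H. P. Boas and E. J. Straube, \emph{Integral inequalities of Hardy and Poincar\'e type}, Proc. Amer. Math. Soc. 103 (1988), 172--176.

\bibitem[Bre24]{Bre}
S. Brendle, \emph{Scalar curvature rigidity of convex polytopes}, Invent. Math. 235 (2024), arXiv:2301.05087.

\bibitem[BG26]{BG}
P. Burkhardt-Guim, \emph{A continuous positive mass theorem for perturbations of Euclidean space}, arXiv:2609.25550 (2026).

\bibitem[Cal78]{Cal}
C. Callias, \emph{Axial anomalies and index theorems on open spaces}, Comm. Math. Phys. 62 (1978), 213--234.

\bibitem[CZ24]{CZ}
S. Cecchini and R. Zeidler, \emph{Scalar and mean curvature comparison via the Dirac operator}, Geom. Topol. 28 (2024), arXiv:2103.06833.

\bibitem[CLW26]{CLW}
J. Chu, M.-C. Lee and J. Wan, \emph{Rigidity of positive mass theorem with fast metric decay}, arXiv:2607.17236 (2026).

\bibitem[Fri00]{Fri}
T. Friedrich, \emph{Dirac Operators in Riemannian Geometry}, Graduate Studies in Mathematics 25, American Mathematical Society (2000).

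\bibitem[Gro23]{Gro}
M. Gromov, \emph{Four lectures on scalar curvature}, in: Perspectives in Scalar Curvature, vol. 1, World Scientific (2023).

\bibitem[KL12]{KL}
H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012), 209--235.

\bibitem[KP20]{KP}
K. Kr\"oncke and O. L. Petersen, \emph{Convergence of the Ricci flow to Ricci-flat ALE manifolds and positive scalar curvature rigidity}, arXiv:2009.11854 (2020).

\bibitem[LM89]{LM}
H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press (1989).

\bibitem[Lot21]{Lott}
J. Lott, \emph{Index theory for scalar curvature on manifolds with boundary}, Proc. Amer. Math. Soc. 149 (2021), arXiv:2009.07256.

\bibitem[MY26a]{MY1}
L. Mazurowski and X. Yao, \emph{Rigidity in the positive mass theorem with $C^0$ decay}, arXiv:2605.29915 (2026).

\bibitem[MY26b]{MY2}
L. Mazurowski and X. Yao, \emph{A positive mass theorem for continuous metrics}, arXiv:2606.19123 (2026).

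\bibitem[Pet16]{Pet}
P. Petersen, \emph{Riemannian Geometry}, third edition, Graduate Texts in Mathematics 171, Springer (2016).

\bibitem[SY79]{SY}
R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979), 45--76.

\bibitem[Tay11]{Tay}
M. E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, second edition, Applied Mathematical Sciences 115, Springer (2011).

\bibitem[WXY21]{WXY}
J. Wang, Z. Xie and G. Yu, \emph{A proof of Gromov's cube inequality on scalar curvature}, arXiv:2105.12054 (2021).

\bibitem[Wit81]{Wit81}
E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981), 381--402.

\bibitem[Wit82]{Wit82}
E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982), 661--692.

\bibitem[YZ26]{YZ}
J. You and H. Zhang, \emph{Gromov's Euclidean endpoint $C^0$ rigidity for the positive mass theorem}, arXiv:2606.15372 (2026).

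\end{thebibliography}
\end{document}
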